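\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\grad}{\nabla}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\weaklyto}{\rightharpoonup}
\newcommand{\weaklystar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short existence proofs for a thermoelastic membrane--mould contact problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alphonse, Rautenberg and Rodrigues proved the existence of weak and regular solutions for a stationary model of thermoforming, and of regular solutions for its quasistatic counterpart. We give shorter proofs of these theorems, under the same or weaker hypotheses, without regularisation or discretisation in time. The density of heat exchange is treated as the only unknown. A weak solution is obtained by solving decoupled problems, and the theorem on regular solutions follows from a fixed point of one explicit map. For the quasistatic model we show that the non-degeneracy hypothesis forces contact on the whole domain, so that existence and uniqueness reduce to a linear parabolic system.
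\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, we simplify the existence theory for a model of thermoforming due to Alphonse, Rautenberg and Rodrigues \cite{ARR}. A membrane with displacement $u$ and temperature $\theta_1$ is pushed by a force $f$ against a mould with displacement $\Phi$ and temperature $\theta_2$. The two bodies exchange heat where they touch, and this deforms the mould. The membrane therefore meets an obstacle that depends on the contact set.

Let $\Omega\subset\mathbb{R}^n$ be a bounded Lipschitz domain and write $A_\theta v:=-\grad\cdot(a(\theta_1)\grad v)$. The stationary problem is
\begin{subequations}\label{eq:E}
\begin{align}
-\kappa_i\Delta\theta_i+c_i\theta_i&=h_i+(-1)^ib_i(\theta_1-\theta_2)\chi\quad(i=1,2), & \partial_n\theta_i&=0\text{ on }\partial\Omega,\label{eq:E1}\\
-\Delta\Phi&=\alpha(\theta_1-\theta_2)\chi+g, & \Phi&=0\text{ on }\partial\Omega,\label{eq:E2}\\
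u\le\Phi,\quad A_\theta u&\le f,\quad (A_\theta u-f)(u-\Phi)=0, & u&=0\text{ on }\partial\Omega,\label{eq:E3}
\end{align}
\end{subequations}
with $\chi=\chi_{\{u=\Phi\}}$. The quasistatic problem is posed on $Q:=(0,T)\times\Omega$. It consists of \eqref{eq:E2}--\eqref{eq:E3} at almost every time, together with
\begin{equation}\label{eq:P}
\partial_t\theta_i-\kappa_i\Delta\theta_i+c_i\theta_i=h_i+(-1)^ib_i(\theta_1-\theta_2)\chi,\qquad \partial_n\theta_i=0\text{ on }\partial\Omega,\qquad\theta_i(0)=\theta_{i0}.
\end{equation}
As in \cite{ARR}, the following assumptions are always in force: $\kappa_i,c_i,\alpha>0$ and $b_i\ge0$ are constants, $a\in C^0(\mathbb{R})$ satisfies $0<a_0\le a\le a_1$, and
\begin{equation}\label{ass:c0}
c_0:=\min\left(c_1-\tfrac14(b_2-b_1)^+,\ c_2-\tfrac14(b_1-b_2)^+\right)>0.
\end{equation}
Some statements also require
\begin{equation}\label{ass:a}
a\in C^1(\mathbb{R})\text{ with $a'$ bounded}.
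\end{equation}

There are three existence theorems in \cite{ARR}. Theorem 2.1 there (weak solutions) is proved by regularising $\chi$, applying Schauder's theorem and passing to the limit. Theorem 2.2 (regular solutions) uses uniform $H^2_\loc$ bounds to follow the approximate contact sets. Theorem 3.1 (quasistatic solutions) applies both results at each step of a time discretisation. It then needs discrete energy estimates, time-dependent subsequences and an $L^1$ stability theorem for contact sets.

We prove all three from one starting point. If $\chi$ is replaced by a given function $\sigma$ with values in $[0,1]$, the equations can be solved one after another. It only remains to choose $\sigma$.
\begin{enumerate}[(i)]
\item The definition of a weak solution allows $\sigma\equiv0$. Hence the first theorem is in substance a regularity statement, and we prove that regularity for every $\sigma$.
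\item For the second theorem we need $\sigma=1$ wherever the contact pressure is positive. We obtain this from an identity that is stable under weak convergence of $\sigma$, and which we can therefore solve directly by a fixed point theorem.
\item The membrane and the mould have the same boundary values, so $f\ge A_\theta\Phi$ forces $u=\Phi$ in all of $\Omega$. The hypotheses of the third theorem imply this inequality for every $\sigma$. The solution is thus given by $\sigma\equiv1$, and it is unique.
\end{enumerate}
The last observation also gives the uniqueness and continuity theorems of \cite{ARR}.

\paragraph{Related work.} We know of no proofs of these theorems other than those in \cite{ARR}. The linear estimates for the temperatures (Lemmas \ref{lem:temp} and \ref{lem:tempPar}) are essentially those of that paper and are reproved here. The function $R$ in \eqref{eq:R}, and the use of $\theta_1\ge\theta_2$ to identify $\chi$, also come from \cite[\S2.6]{ARR}. An earlier thermoforming model appears in \cite{AHR}. A related model with two membranes is studied in the recent preprint \cite{FR}, with whose proofs we have not compared ours. Lemma \ref{lem:full} is an elementary property of obstacle problems; our contribution is to notice that it applies here. Lemma \ref{lem:LS} is a form of the Lewy--Stampacchia inequality \cite{LS}, proved by a known truncation argument (see for instance \cite[Lemma 4.5]{GM}). The identity $\lambda=R^+\chi$ in Proposition \ref{prop:fixed} is modelled on the classical bounded penalisation \cite[\S5:3]{Rodrigues}.

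\paragraph{Organisation of the paper.} The stationary problem is the subject of \S\ref{sec:elliptic} and the quasistatic one of \S\ref{sec:parabolic}. Each section opens with its results. From the stationary theory, the quasistatic existence proof uses only \S\ref{sec:aux} and interior regularity for the Laplacian.

\section{The elliptic (stationary) problem}\label{sec:elliptic}
Throughout this section $f,g,h_1,h_2\in L^2(\Omega)$. Following \cite{ARR}, a \textbf{weak solution} of \eqref{eq:E} is a tuple $(\theta_1,\theta_2,u,\Phi,\chi)\in H^1(\Omega)^2\times H^1_0(\Omega)^2\times L^\infty(\Omega)$ such that \eqref{eq:E1}--\eqref{eq:E2} hold weakly,\footnote{The weak form displayed at the start of \cite[\S2]{ARR} has $\alpha g$ in place of $g$. We follow the strong form and the proofs there. The difference is only a renaming of $g$.}
\begin{equation}\label{eq:VIu}
u\le\Phi,\qquad\int_\Omega a(\theta_1)\grad u\cdot\grad(u-v)\le\int_\Omega f(u-v)\quad\text{for all $v\in H^1_0(\Omega)$ with $v\le\Phi$},
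\end{equation}
and $0\le\chi\le\chi_{\{u=\Phi\}}$. The last condition is written in \cite{ARR} as $\chi\in1-H(\Phi-u)$, where $H$ is the Heaviside graph with $H(0)=[0,1]$. A \textbf{regular solution} is a weak solution with $\theta_1,\theta_2,u,\Phi\in H^2_\loc(\Omega)$ and $\chi=\chi_{\{u=\Phi\}}$.

\subsection{Main results}
The first result is \cite[Theorem 2.1]{ARR}.

\begin{theorem}[\textsc{Weak solutions and their regularity}]\label{thm:weak}
Problem \eqref{eq:E} has a weak solution. Every weak solution satisfies $\theta_1,\theta_2,\Phi\in H^2_\loc(\Omega)$. Under \eqref{ass:a} it also has the following properties, where $n<p<\infty$ and $\gamma,\mu\in(0,1)$ are suitable exponents.
\begin{enumerate}[(i)]
\item If $n\le3$ or $a'\equiv0$, then $u\in H^2_\loc(\Omega)$.
\item If $h_1,h_2\in L^p(\Omega)$, then $u\in H^2_\loc(\Omega)$ and $\theta_1,\theta_2\in C^{0,\gamma}(\bar\Omega)\cap C^{1,\mu}(\Omega)$.
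\item If $f,g,h_1,h_2\in L^p_\loc(\Omega)$, then $\theta_1,\theta_2,\Phi,u\in W^{2,p}_\loc(\Omega)\cap C^{1,\mu}(\Omega)$.
\end{enumerate}
\end{theorem}

For regular solutions we make the same two further assumptions as \cite{ARR}:
\begin{gather}
\frac{c_2}{\kappa_2}\ge\frac{c_1}{\kappa_1}\qquad\text{and}\qquad\frac{h_1}{\kappa_1}\ge\frac{h_2}{\kappa_2}\ge0,\label{ass:sign}\\
\text{if $n>3$, then $h_1,h_2\in L^p(\Omega)$ for some $p>n$}.\label{ass:heat}
\end{gather}

\begin{theorem}[\textsc{Regular solutions}]\label{thm:regular}
Assume \eqref{ass:a}, \eqref{ass:sign} and \eqref{ass:heat}. Then the weak solution in Theorem \ref{thm:weak} can be chosen so that
\begin{equation}\label{eq:ident}
\chi=\chi_{\{u=\Phi\}}\quad\text{a.e.\ on }\{f+\grad\cdot(a(\theta_1)\grad\Phi)\neq0\}.
\end{equation}
In particular, it is a regular solution if
\begin{equation}\label{ass:nondeg}
f+\grad\cdot(a(\theta_1)\grad\Phi)>0\quad\text{a.e.\ in $\Omega$}.
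\end{equation}
\end{theorem}

The last assertion is \cite[Theorem 2.2]{ARR}. A choice of weak solution is necessary: for $f\equiv1$ and $g\equiv0$ there is a weak solution with $\chi=u=\Phi=0$, which satisfies \eqref{ass:nondeg} and is not regular. In \cite{ARR} the choice is made by taking a limit of regularised solutions. We show in Remark \ref{rem:limits} that \eqref{eq:ident} holds for all such limits as well.

Finally, set $m:=\min_i\essinf_\Omega h_i/c_i$ and $M:=\max_i\esssup_\Omega h_i/c_i$, allowing infinite values.

\begin{theorem}[\textsc{Uniqueness}]\label{thm:unique}
Let $a$ be constant, $h_1,h_2\in L^\infty(\Omega)$ and $f-ag\ge a\alpha(M-m)$ a.e. Then \eqref{eq:E} has exactly one regular solution, and it satisfies $u=\Phi$.
\end{theorem}

This contains \cite[Theorem 2.5]{ARR}, where the lower bound on $f-ag$ is at least twice as large.

\subsection{The problem with a prescribed density}\label{sec:aux}
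Let $\mathcal{C}:=\{\sigma\in L^\infty(\Omega):0\le\sigma\le1\}$ and $V:=H^1(\Omega)^2$. We write $\theta=(\theta_1,\theta_2)$ and $d:=\theta_1-\theta_2$. With $\sigma\in\mathcal{C}$ in place of $\chi$, the weak form of \eqref{eq:E1} is
\begin{equation}\label{eq:temp}
B_\sigma(\theta,\eta):=\sum_{i=1}^2\int_\Omega(\kappa_i\grad\theta_i\cdot\grad\eta_i+c_i\theta_i\eta_i)+\int_\Omega\sigma(\theta_1-\theta_2)(b_1\eta_1-b_2\eta_2)=\sum_{i=1}^2\int_\Omega h_i\eta_i\qquad\forall\eta\in V.
\end{equation}
If $b_1\ge b_2$, then
\[(s_1-s_2)(b_1s_1-b_2s_2)=b_2(s_1-s_2)^2+(b_1-b_2)s_1(s_1-s_2)\ge-\tfrac14(b_1-b_2)s_2^2,\]
and the case $b_2\ge b_1$ is symmetric. Also $B_\sigma(\eta^-,\eta^+)=-\int_\Omega\sigma(b_2\eta_1^-\eta_2^++b_1\eta_2^-\eta_1^+)\le0$, where positive and negative parts are taken componentwise. By \eqref{ass:c0} we therefore have
\begin{equation}\label{eq:B}
B_\sigma(\eta,\eta)\ge\min(\kappa_1,\kappa_2,c_0)\norm{\eta}{V}^2\qquad\text{and}\qquad B_\sigma(\eta,\eta^+)\ge B_\sigma(\eta^+,\eta^+).
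\end{equation}

\begin{lem}\label{lem:temp}
Problem \eqref{eq:temp} has a unique solution $\theta\in V$, and $m\le\theta_i\le M$. Under \eqref{ass:sign}, $d\ge0$.
\end{lem}
\begin{proof}
Existence and uniqueness follow from the Lax--Milgram lemma. If $M<\infty$, then $\eta:=\theta-(M,M)$ satisfies $B_\sigma(\eta,\eta^+)=\sum_i\int_\Omega(h_i-c_iM)\eta_i^+\le0$, so $\eta^+=0$ by \eqref{eq:B}. The lower bound follows on changing signs. Under \eqref{ass:sign} we get $\theta_2\ge m\ge0$, and hence
\[-\Delta d+\left(\frac{c_1}{\kappa_1}+\frac{b_1\sigma}{\kappa_1}+\frac{b_2\sigma}{\kappa_2}\right)d=\frac{h_1}{\kappa_1}-\frac{h_2}{\kappa_2}+\left(\frac{c_2}{\kappa_2}-\frac{c_1}{\kappa_1}\right)\theta_2\ge0,\qquad\partial_nd=0.\]
Testing with $d^-$ gives $d\ge0$.
\end{proof}

Given $\theta$, let $\Phi\in H^1_0(\Omega)$ solve $-\Delta\Phi=\alpha d\sigma+g$. Then \eqref{eq:VIu} has a unique solution $u$, namely the minimiser of $\int_\Omega(\frac12a(\theta_1)|\grad v|^2-fv)$ over $\{v\in H^1_0(\Omega):v\le\Phi\}$. We call $(\theta,u,\Phi)$ the \emph{state} of $\sigma$, and we put
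\[w:=\Phi-u,\qquad r:=f-A_\theta\Phi,\qquad\lambda:=f-A_\theta u=r+A_\theta w.\]
Here $w\in H^1_0(\Omega)$ is the gap and $\lambda\in H^{-1}(\Omega)$ is the contact pressure. The substitution $v=\Phi-z$ turns \eqref{eq:VIu} into
\begin{equation}\label{eq:VI}
w\ge0,\qquad\langle r+A_\theta w,z-w\rangle\ge0\quad\text{for all $z\in H^1_0(\Omega)$ with $z\ge0$}.
\end{equation}
The weak solutions are exactly the states of those $\sigma\in\mathcal{C}$ for which $\sigma w=0$, with $\chi=\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:weak}: existence]
Take the state of $\sigma\equiv0$.
\end{proof}

This solution exchanges no heat. Proposition \ref{prop:fixed} will provide one with $\chi>0$ wherever the pressure is positive.

\begin{lem}[\textsc{Full contact}]\label{lem:full}
If $r\ge0$, the solution of \eqref{eq:VI} is $w=0$.
\end{lem}
\begin{proof}
The function $w=0$ satisfies \eqref{eq:VI}, and the solution is unique.
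\end{proof}

\subsection{Regularity}\label{sec:reg}
We use two classical results on linear equations.
\begin{enumerate}
\item[(E1)] If $1<q<\infty$, $v\in L^1_\loc(\Omega)$ and $\Delta v\in L^q_\loc(\Omega)$, then $v\in W^{2,q}_\loc(\Omega)$ (Weyl's lemma and \cite[Theorem 9.9]{GT}).
\item[(E2)] If $\kappa,c>0$ and $h\in L^p(\Omega)$ with $p>n$, the weak solution of $-\kappa\Delta v+cv=h$, $\partial_nv=0$ belongs to $C^{0,\gamma}(\bar\Omega)$ for some $\gamma>0$ (\cite[Proposition 3.6]{Nittka}; for $n=1$ this is Sobolev's embedding).
\end{enumerate}
Let $v\in H^1$ be scalar or vector valued, with $\Delta v\in L^1_\loc$, and let $2\le p<\infty$. Alternating (E1) with Sobolev's embedding finitely many times gives
\begin{equation}\label{eq:boot}
|\Delta v|\le\psi+K(|v|+|\grad v|),\quad\psi\in L^p_\loc,\quad K\in L^\infty_\loc\qquad\Longrightarrow\qquad v\in W^{2,p}_\loc.
\end{equation}

Fix $\sigma\in\mathcal{C}$ and its state. By (E1), $\theta_1,\theta_2,\Phi\in H^2_\loc(\Omega)$. Assume \eqref{ass:a} from now until the end of \S\ref{sec:id}. The product rule and the equation for $\Phi$ show that $r\in L^1(\Omega)$ and
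\begin{equation}\label{eq:R}
r=R+\beta(1-\sigma),\qquad\text{where}\quad\beta:=\alpha a(\theta_1)d,\quad R:=f-a(\theta_1)(g+\alpha d)+a'(\theta_1)\grad\theta_1\cdot\grad\Phi.
\end{equation}
By mollification, an element of $H^{-1}(\Omega)\cap L^1(\Omega)$ acts by integration on bounded, compactly supported $H^1$ functions. We also recall that the gradient of a Sobolev function vanishes a.e.\ on its zero set \cite[Lemma 7.7]{GT}.

\begin{lem}[\textsc{Bound on the pressure}]\label{lem:LS}
We have $\lambda\in L^1(\Omega)$ and $0\le\lambda\le r\chi_{\{w=0\}}$ a.e.
\end{lem}
\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Omega)$, $\epsilon>0$ and $\varphi_\epsilon:=(\varphi-w/\epsilon)^+$. In \eqref{eq:VI} take first $z=w+\varphi$ and then $z=(w-\epsilon\varphi)^+=w+\epsilon(\varphi_\epsilon-\varphi)$. Dropping a non-positive term containing $|\grad w|^2/\epsilon$, we get
\[0\le\langle\lambda,\varphi\rangle\le\langle r+A_\theta w,\varphi_\epsilon\rangle\le\int_\Omega r\varphi_\epsilon+\int_{\{0<w<\epsilon\varphi\}}a(\theta_1)\grad w\cdot\grad\varphi.\]
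By dominated convergence, the right-hand side tends to $\int_{\{w=0\}}r\varphi$ as $\epsilon\to0$. So $\lambda$ is a non-negative measure dominated by the integrable function $r\chi_{\{w=0\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}: regularity]
Only (i)--(iii) remain, and we may assume $p\ge2$. Testing $A_\theta u=f-\lambda$ with $\varphi/a(\theta_1)$, for $\varphi\in C_c^\infty(\Omega)$, gives $-\Delta u=(f-\lambda+a'(\theta_1)\grad\theta_1\cdot\grad u)/a(\theta_1)$. Since $0\le\lambda\le|r|$,
\begin{equation}\label{eq:Lapu}
a_0|\Delta u|\le2|f|+a_1|\Delta\Phi|+\norm{a'}{\infty}|\grad\theta_1|\,(|\grad\Phi|+|\grad u|).
\end{equation}

(i) If $a'\equiv0$, apply (E1). If $n\le3$, then $\grad\theta_1,\grad\Phi\in L^6_\loc$, so \eqref{eq:Lapu} and (E1) give $u\in W^{2,3/2}_\loc\subset W^{1,3}_\loc$. The right-hand side of \eqref{eq:Lapu} is then in $L^2_\loc$, and $u\in H^2_\loc$.

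(ii) and (iii). In both cases \eqref{eq:boot}, applied to \eqref{eq:E1}, gives $\theta_i\in W^{2,p}_\loc(\Omega)\subset C^{1,\mu}(\Omega)$ with $\mu=1-n/p$. Thus $\grad\theta_1$ is locally bounded, and $u\in H^2_\loc$ by \eqref{eq:Lapu}. In case (iii), (E1) gives $\Phi\in W^{2,p}_\loc$, and then $u\in W^{2,p}_\loc$ by \eqref{eq:Lapu} and \eqref{eq:boot}.

For the global statement in (ii), let $y_i$ solve $-\kappa_i\Delta y_i+c_iy_i=h_i$, $\partial_ny_i=0$. These functions are bounded by (E2). The pair $\theta-y$ solves \eqref{eq:temp} with the bounded sources $(-1)^ib_i(y_1-y_2)\sigma$, so it is bounded by Lemma \ref{lem:temp}. The right-hand side of \eqref{eq:E1} is therefore in $L^p(\Omega)$, and (E2) applies to $\theta_i$.
\end{proof}

\subsection{Identification of the contact density}\label{sec:id}
We would like to arrange $\lambda(1-\sigma)=0$, but this product does not pass to weak limits. We solve $\lambda=R^+\sigma$ instead, because $R$ converges strongly when $\sigma$ converges weakly.

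Give $\mathcal{C}$ the weak-$*$ topology of $L^\infty(\Omega)$, in which it is compact and metrisable. We use repeatedly that, for $q=1,2$,
\begin{equation}\label{eq:product}
\sigma_k\weaklystar\sigma\text{ in }\mathcal{C}\quad\text{and}\quad\psi_k\to\psi\text{ in }L^q(\Omega)\qquad\Longrightarrow\qquad\psi_k\sigma_k\weaklyto\psi\sigma\text{ in }L^q(\Omega).
\end{equation}
Quantities that belong to the state of $\sigma_k$ carry the index $k$.

\begin{lem}[\textsc{Continuity of the state}]\label{lem:cts}
If $\sigma_k\weaklystar\sigma$ in $\mathcal{C}$, then $w_k\to w$ in $H^1_0(\Omega)$, $\lambda_k\to\lambda$ in $H^{-1}(\Omega)$, and $\beta_k\to\beta$ and $R_k\to R$ in $L^1(\Omega)$.
\end{lem}
\begin{proof}
We have $B_{\sigma_k}(\theta^k-\theta,\eta)=\int_\Omega(\sigma-\sigma_k)d\,(b_1\eta_1-b_2\eta_2)$. The functions $(\sigma-\sigma_k)d$ tend to zero weakly in $L^2(\Omega)$, hence strongly in $H^1(\Omega)^*$ by Rellich's theorem. So $\theta^k\to\theta$ in $V$ by \eqref{eq:B}. In the same way, $d_k\sigma_k\weaklyto d\sigma$ in $L^2(\Omega)$ gives $\Phi_k\to\Phi$ in $H^1_0(\Omega)$.

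The coefficients $a(\theta_1^k)$ and $a'(\theta_1^k)$ are uniformly bounded and converge in measure to $a(\theta_1)$ and $a'(\theta_1)$. This proves the claims on $\beta_k$ and $R_k$. It also shows that $A_{\theta^k}v_k\to A_\theta v$ in $H^{-1}(\Omega)$ whenever $v_k\to v$ in $H^1_0(\Omega)$.

Testing the inequalities \eqref{eq:VI} for $w_k$ and $w$ with each other gives $\langle\lambda_k-\lambda,w_k-w\rangle\le0$. Here
\[\lambda_k-\lambda=A_{\theta^k}(w_k-w)+e_k,\qquad e_k:=A_\theta(\Phi-w)-A_{\theta^k}(\Phi_k-w)\to0\quad\text{in }H^{-1}(\Omega).\]
Since $a\ge a_0$, it follows that $w_k\to w$, and then that $\lambda_k\to\lambda$.
\end{proof}

\begin{prop}\label{prop:fixed}
Under \eqref{ass:a}, problem \eqref{eq:E} has a weak solution with $\lambda=R^+\chi$.
\end{prop}
\begin{proof}
For $\sigma\in\mathcal{C}$ define, in terms of its state,
\[\mathcal{T}(\sigma):=\frac{(1+|\beta|)\sigma+\lambda}{1+|\beta|+R^++w}.\]
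By Lemma \ref{lem:LS} and \eqref{eq:R}, $0\le\lambda\le R^++|\beta|(1-\sigma)$. Hence $\mathcal{T}(\sigma)\in\mathcal{C}$. Suppose that $\sigma_k\weaklystar\sigma$ and that $\mathcal{T}(\sigma_k)\weaklystar\tau$ along a subsequence. Lemma \ref{lem:cts} and \eqref{eq:product} allow us to pass to the limit, in distributions, in
\[(1+|\beta_k|+R_k^++w_k)\,\mathcal{T}(\sigma_k)=(1+|\beta_k|)\sigma_k+\lambda_k.\]
This gives $\tau=\mathcal{T}(\sigma)$, so $\mathcal{T}$ is continuous.

By the Schauder--Tychonoff theorem, a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point \cite[Theorem V.10.5]{DS}. A fixed point $\chi$ of $\mathcal{T}$ satisfies $\lambda=(R^++w)\chi$. On $\{w>0\}$ we have $\lambda=0$ by Lemma \ref{lem:LS}, and therefore $\chi=0$. Thus $\chi w=0$ and $\lambda=R^+\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
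Take any weak solution with
\begin{equation}\label{eq:key}
\lambda\le R^+\chi,
\end{equation}
for instance that of Proposition \ref{prop:fixed}. On $\{w>0\}$ we have $\chi=0$, as required. By Theorem \ref{thm:weak} and \eqref{ass:heat}, $w\in H^2_\loc(\Omega)$. Its first and second derivatives vanish a.e.\ on $\{w=0\}$, so $r=\lambda\ge0$ there. By Lemma \ref{lem:temp}, $\beta\ge0$, and so $R\le r$. Hence, a.e.\ on $\{w=0\}\cap\{r\ne0\}$,
\[0<r=\lambda\le R^+\chi\le r\chi,\]
which forces $\chi=1$.
\end{proof}

\begin{remark}\label{rem:limits}
The regularised solutions of \cite[\S2.3]{ARR} are states of densities $\sigma_k=\chi_{\epsilon_k}(w_k)$, where $0\le\chi_\epsilon\le1$ and $\chi_\epsilon(0)=1$. The weak solutions constructed there are states of weak-$*$ limits $\chi$ of these densities. Since $\sigma_k=1$ on $\{w_k=0\}$, Lemma \ref{lem:LS} and \eqref{eq:R} give $\lambda_k\le R_k\chi_{\{w_k=0\}}\le R_k^+\sigma_k$. By Lemma \ref{lem:cts} and \eqref{eq:product}, every such limit satisfies \eqref{eq:key}. The proof of Theorem \ref{thm:regular} therefore covers each of the solutions considered in \cite{ARR}.
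\end{remark}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
For every $\sigma\in\mathcal{C}$, Lemma \ref{lem:temp} gives $r=f-ag-a\alpha d\sigma\ge f-ag-a\alpha(M-m)\ge0$. By Lemma \ref{lem:full}, $u=\Phi\in H^2_\loc(\Omega)$. So the state of $\sigma$ is a regular solution if and only if $\sigma\equiv1$.
\end{proof}

\section{The quasistatic (evolutionary) problem}\label{sec:parabolic}
In this section $a$ is constant, as in the theorems of \cite[\S3.1]{ARR}. The data satisfy at least $f,g,h_i\in L^2(Q)$ and $\theta_{i0}\in L^2(\Omega)$. A \textbf{solution} of the quasistatic problem consists of
\[\theta\in W:=L^2(0,T;V)\cap H^1(0,T;V^*)\qquad\text{and}\qquad u,\Phi\in L^2(0,T;H^1_0(\Omega))\]
such that, with $\chi=\chi_{\{u=\Phi\}}$, \eqref{eq:P} holds weakly and \eqref{eq:E2} and \eqref{eq:VIu} hold at almost every time.

\subsection{Main results}
\begin{theorem}[\textsc{Existence}]\label{thm:par}
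Let $f,g,h_1,h_2\in L^\infty(0,T;L^2(\Omega))$ with $h_1\in L^1(0,T;L^\infty(\Omega))$, and let $\theta_{10},\theta_{20}\in H^1(\Omega)$ with $\theta_{10}\in L^\infty(\Omega)$. Suppose that
\begin{gather}
\kappa_1=\kappa_2=:\kappa,\qquad c_2\ge c_1,\qquad h_1\ge h_2\ge0,\qquad\theta_{10}\ge\theta_{20}\ge0,\label{ass:signPar}\\
f-ag\ge a\alpha\left(\norm{h_1}{L^1(0,T;L^\infty(\Omega))}+\norm{\theta_{10}}{L^\infty(\Omega)}\right)\quad\text{a.e.\ in $Q$}.\label{ass:force}
\end{gather}
Then the quasistatic problem has exactly one solution. It satisfies \eqref{eq:E3} a.e.\ in $Q$, and
\begin{gather}
\theta_i\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2_\loc(\Omega)),\qquad\partial_t\theta_i\in L^\infty(0,T;H^1(\Omega)^*)\cap L^2(Q),\label{eq:regTheta}\\
u=\Phi\in L^\infty(0,T;H^1_0(\Omega))\cap L^\infty(0,T;H^2_\loc(\Omega)).\label{eq:regPhi}
\end{gather}
\end{theorem}

This contains \cite[Theorem 3.1]{ARR}, which assumes \eqref{ass:force} with strict inequality and twice the right-hand side. For the next result, set
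\[l:=\min_i\min\Big(\essinf_Q\frac{h_i}{c_i},\ \essinf_\Omega\theta_{i0}\Big),\qquad L:=\max_i\max\Big(\esssup_Q\frac{h_i}{c_i},\ \esssup_\Omega\theta_{i0}\Big).\]

\begin{theorem}[\textsc{Uniqueness for bounded data}]\label{thm:parUnique}
Let $h_i\in L^\infty(Q)$, $\theta_{i0}\in L^\infty(\Omega)$ and $f-ag\ge a\alpha(L-l)$ a.e.\ in $Q$. Then the quasistatic problem has exactly one solution, and it satisfies $u=\Phi$.
\end{theorem}

This contains \cite[Theorem 3.5]{ARR}, where the lower bound is again at least twice as large.

\subsection{Bounds on the temperatures}
We use two standard facts on linear evolution equations \cite[Chapter III]{Showalter}.
\begin{enumerate}
\item[(P1)] Let $B(t)$ be bilinear forms on $V$ that are measurable in $t$, uniformly bounded and uniformly coercive. For a source in $L^2(0,T;V^*)$ and an initial value in $L^2(\Omega)^2$, the associated parabolic problem has a unique solution in $W$ (Lions' theorem).
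\item[(P2)] The weak solution of the heat equation with homogeneous Neumann condition, source in $L^2(Q)$ and initial value in $H^1(\Omega)$ belongs to $L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega))$.
\end{enumerate}
We also use the interior estimate that accompanies (E1) \cite[Theorem 9.11]{GT}: for $\Omega'\subset\subset\Omega$ and $1<q<\infty$,
\begin{equation}\label{eq:interior}
\norm{v}{W^{2,q}(\Omega')}\le C\left(\norm{v}{L^q(\Omega)}+\norm{\Delta v}{L^q(\Omega)}\right).
\end{equation}

\begin{lem}\label{lem:tempPar}
Let $\sigma\colon Q\to[0,1]$ be measurable. Then \eqref{eq:P}, with $\sigma$ in place of $\chi$, has a unique solution $\theta\in W$, and $l\le\theta_i\le L$. Under the hypotheses of Theorem \ref{thm:par}, it satisfies \eqref{eq:regTheta} and
\[0\le\theta_2\le\theta_1\le\Lambda(t):=\norm{\theta_{10}}{L^\infty(\Omega)}+\int_0^t\norm{h_1(s)}{L^\infty(\Omega)}\,\mathrm{d}s.\]
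\end{lem}
\begin{proof}
By \eqref{eq:B}, (P1) applies to $B_{\sigma(t)}$. If $L<\infty$, put $\eta:=\theta-(L,L)$ and test with $\eta^+$. By \eqref{eq:B}, $\frac{\mathrm{d}}{\mathrm{d}t}\norm{\eta^+}{L^2(\Omega)}^2\le0$. Since $\eta^+(0)=0$, we get $\theta_i\le L$. The lower bound follows on changing signs.

Assume now the hypotheses of Theorem \ref{thm:par}. Each $\theta_i$ solves a heat equation with source in $L^2(Q)$, so (P2) applies. The equation then gives $\partial_t\theta_i\in L^\infty(0,T;H^1(\Omega)^*)$ and $\Delta\theta_i\in L^2(Q)$. With \eqref{eq:interior} this proves \eqref{eq:regTheta}. By \eqref{ass:signPar}, $\theta_2\ge l\ge0$ and
\[\partial_td-\kappa\Delta d+(c_1+(b_1+b_2)\sigma)d=h_1-h_2+(c_2-c_1)\theta_2\ge0,\qquad d(0)\ge0.\]
Testing with $d^-$ gives $d\ge0$. Consequently $v:=\theta_1-\Lambda\in W^{1,1}(0,T;L^2(\Omega))$ satisfies
\[\partial_tv-\kappa\Delta v=h_1-\Lambda'-c_1\theta_1-b_1d\sigma\le0,\qquad v(0)\le0.\]
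Testing with $v^+$ gives $v\le0$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorems \ref{thm:par} and \ref{thm:parUnique}]
Let $\sigma\colon Q\to[0,1]$ be measurable. Take $\theta$ from Lemma \ref{lem:tempPar} and let $\Phi(t)\in H^1_0(\Omega)$ solve $-\Delta\Phi(t)=\alpha d(t)\sigma(t)+g(t)$. The lemma gives $d\sigma\le\Lambda(T)$ in the setting of Theorem \ref{thm:par}, and $d\sigma\le L-l$ in that of Theorem \ref{thm:parUnique}. In both cases
\[r=f+a\Delta\Phi=f-ag-a\alpha d\sigma\ge0\quad\text{a.e.\ in $Q$}.\]
By Lemma \ref{lem:full}, the solution of \eqref{eq:VIu} is $u(t)=\Phi(t)$ for almost every $t$, and \eqref{eq:E3} holds pointwise a.e. Thus $\chi_{\{u=\Phi\}}\equiv1$, whatever $\sigma$ was. The choice $\sigma\equiv1$ therefore gives a solution. Conversely, any solution arises in this way from $\sigma=\chi_{\{u=\Phi\}}$, so it is the one just found.

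In the setting of Theorem \ref{thm:par}, \eqref{eq:regTheta} is part of the lemma. Finally, $-\Delta\Phi=\alpha d+g\in L^\infty(0,T;L^2(\Omega))$, so \eqref{eq:regPhi} follows from the energy estimate and \eqref{eq:interior}.
\end{proof}

\subsection{Remarks on continuity in time and on partial contact}
In Theorem \ref{thm:par} we have $\chi_{\{u=\Phi\}}\equiv1$, so the assertions of \cite[Theorem 3.4]{ARR} on the continuity of this function are immediate. The remaining assertions also follow. Let $1<q<\infty$ with $(n-2)q<2n$, and let $g\in C^0((0,T);L^q(\Omega))$. By \eqref{eq:regTheta} and interpolation, $d\in C^0([0,T];L^q(\Omega))$. The inverse of the Dirichlet Laplacian is bounded on $L^q(\Omega)$, so \eqref{eq:interior} gives $u=\Phi\in C^0((0,T);W^{2,q}_\loc(\Omega))$.

Lemma \ref{lem:full} shows that there is no free boundary under either of the global conditions \eqref{ass:nondeg} and \eqref{ass:force}. The identification \eqref{eq:ident} is not limited to that case. For example, let $a$ be constant, let $h_1,h_2\in L^\infty(\Omega)$, assume \eqref{ass:sign}, and suppose that $f-ag\notin[0,a\alpha(M-m)]$ a.e. Then $r\ne0$ a.e., so Theorem \ref{thm:regular} provides a regular stationary solution. By Lemma \ref{lem:LS}, it satisfies $u<\Phi$ a.e.\ on $\{f<ag\}$. The quasistatic problem with partial contact or with non-constant $a$ lies outside \cite[Theorem 3.1]{ARR}, and we do not treat it here.

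\begin{thebibliography}{10}

\bibitem{AHR}
A.~Alphonse, M.~Hinterm\"uller, and C.~N. Rautenberg.
Directional differentiability for elliptic quasi-variational inequalities of obstacle type.
\emph{Calc. Var. Partial Differential Equations}, 58:39, 2019. arXiv:1802.03564.

\bibitem{ARR}
A.~Alphonse, C.~N. Rautenberg, and J.~F. Rodrigues.
Analysis of a quasi-variational contact problem arising in thermoelasticity.
arXiv:2008.00890, 2020.

\bibitem{DS}
N.~Dunford and J.~T. Schwartz.
\emph{Linear Operators. Part I: General Theory}.
Interscience, 1958.

\bibitem{FR}
N.~J. Fink-Humes and C.~N. Rautenberg.
Analysis of a two membrane thermoelastic problem.
arXiv:2611.05819, 2026.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Classics in Mathematics. Springer, 2001.

\bibitem{GM}
C.~E. Guti\'errez and J.~Manfredi.
A direct obstacle proof of a dimension-free weak-type $(1,1)$ bound for the Gaussian Riesz transforms.
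arXiv:2610.26478, 2026.

\bibitem{LS}
H.~Lewy and G.~Stampacchia.
On the smoothness of superharmonics which solve a minimum problem.
\emph{J. Analyse Math.}, 23:227--236, 1970.

\bibitem{Nittka}
R.~Nittka.
Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains.
\emph{J. Differential Equations}, 251:860--880, 2011. arXiv:0906.5285.

\bibitem{Rodrigues}
J.~F. Rodrigues.
\emph{Obstacle Problems in Mathematical Physics}.
North-Holland Mathematics Studies 134. North-Holland, 1987.

\bibitem{Showalter}
R.~E. Showalter.
\emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}.
Mathematical Surveys and Monographs 49. American Mathematical Society, 1997.

\end{thebibliography}
\end{document}
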